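\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\KK{\mathbb{K}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\flow{\mathsf{S}}
\newcommand\wo[1]{\langle{#1}\rangle}
\newcommand\floor[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SNF{SNF}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\im{im}
\DeclareMathOperator\diag{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

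\begin{document}

\title[Smith forms for monomial complete intersections]{Smith normal forms for monomial complete intersections in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous components $U_r$ of multiplication by a power of a linear form on $\ZZ[x_1,\dots,x_n]/(x_1^{A_1},\dots,x_n^{A_n})$. For multiplication by the sum of three variables, Chen, Guo, Jin and Liu proved that the Smith entries of $U_r$ recur in $U_{r+1}$ up to the middle degree, and they reported evidence that this persists in four variables. We show that it fails in four variables, but holds in any number of variables once the Smith entries are broken into prime powers. The proof rests on a rule, with nonnegative terms only, that gives the Smith normal form of $U_r$ for all $n$, all exponents and every linear form. The rule is valid over $\ZZ$ and over every discrete valuation ring of mixed characteristic.
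\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\kk$ be a principal ideal domain, let $A_1,\dots,A_n$ be positive integers, and let
\[
R=\kk[x_1,\dots,x_n]/(x_1^{A_1},\dots,x_n^{A_n})=R_0\oplus\dots\oplus R_e,\qquad e=\textstyle\sum_i(A_i-1).
\]
Given a linear form $\ell=c_1x_1+\dots+c_nx_n$ and an integer $d\ge1$, let $U_r\colon R_r\to R_{r+d}$ be multiplication by $\ell^d$. We write $\SNF(U_r)$ for the list $s_1\mid s_2\mid\cdots$ of its Smith entries. By the \emph{standard case} we mean $\kk=\ZZ$, $d=1$ and $\ell=x_1+\dots+x_n$. In that case $U_r$ has transpose $U_{e-1-r}$, and it is injective for $r\le\floor{\frac{e-1}2}$ \cite{Stanley}.

Over a field of characteristic $p$, the ranks of these maps are governed by the representation ring of Green and Han--Monsky \cite{Green,HM}. Kyomuhangi, Marangone, Raicu and Reed recently obtained character formulas for these ranks and characterized the weak Lefschetz property \cite{KMRR1,KMRR2}. A rank modulo $p$, however, only counts the Smith entries divisible by $p$. Wilson \cite{Wilson} found the entries themselves when all $A_i=2$ and all $c_i=1$. In the standard case with $n=3$, the middle determinant counts plane partitions \cite{LZ}, and its cokernel is one of Kuperberg's Kasteleyn cokernels \cite{Kup}. For general $n$, the cokernels in the standard case appear in the integral cohomology of line bundles on flag schemes \cite{Liu}.

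The closest earlier work is by Chen, Guo, Jin and Liu \cite[Theorem~1.1]{CGJL}, who treat the standard case with $n=3$. They show that below the middle degree, and up to entries equal to $1$, the list $\SNF(U_r)$ is $\SNF(U_{r+1})$ without its last entry. They report computer evidence that $\SNF(U_r)$ is still a submultiset of $\SNF(U_{r+1})$ for $n=4$, observe that this fails for $n=5$, and ask why. Our first result answers this question and extends their nesting to all $n$.

\begin{thm}\label{t:nest}
Let $\kk=\ZZ$, and let $\cT_r$ be the torsion subgroup of the cokernel of $U_r$.
\begin{enumerate}[(i)]
\item Let $n$, $d$ and the $A_i$ be arbitrary, and let $2(r+1)+d\le e$. If $\ell=x_1+\dots+x_n$, then $\cT_r$ is isomorphic to a direct summand of $\cT_{r+1}$. For arbitrary $\ell$, the same holds for the $p$-primary parts, provided that $A_i\le p$ whenever $p\mid c_i$.
\item In the standard case with $(A_1,\dots,A_n)=(10,10,10,10)$, where $U_{17}$ is the middle map, $\SNF(U_{16})$ is not a submultiset of $\SNF(U_{17})$.
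\end{enumerate}
\end{thm}

It is also asked in \cite{CGJL} how to determine the Smith entries. Our second result does so for every $n$ and every linear form, one prime at a time. Fix a prime $p$, and let $v$ be the valuation with $v(p)=1$ and $v(0)=\infty$. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $\{k\}=q^k+q^{-k}$.

\begin{defn}
A \emph{word} is an expression $w=\wo{k_0}(k_1,\rho_1)\cdots(k_l,\rho_l)$ with $l\ge0$. The \emph{speeds} $k_0\ge0$ and $k_1,\dots,k_l\ge1$ are integers, the \emph{positions} $\rho_1\ge\dots\ge\rho_l\ge0$ are rational, and
\[
\rho_i\le v(k_{i-1}),\qquad k_i\le p^{v(k_{i-1})},\qquad k_i\le p^{\floor{\rho_i}+1}\qquad(1\le i\le l).
\]
The word is \emph{reduced} if $\rho_i<v(k_{i-1})$ for all $i$. By convention, a pair $(0,\rho)$ is erased and replaced by a factor $2$.
\end{defn}

Words evolve in time according to two rules.
\begin{itemize}
\item While $w$ stays reduced, a lapse of time $\tau$ adds $k_i\tau$ to each $\rho_i$ and multiplies the word by $u^{k_0\tau}$, where $u$ is an indeterminate.
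\item A word that is not reduced is at once replaced by $w^++w^-$. To form $w^\pm$, take the least $i$ with $\rho_i=v(k_{i-1})$, delete the $i$-th pair, and change $k_{i-1}$ to $k_{i-1}\pm k_i$.
\end{itemize}
Let $\cW$ be the free module on the reduced words over $\ZZ[u^s:s\in\QQ_{\ge0}]$, and let $\flow_\tau\colon\cW\to\cW$ be evolution for time $\tau$. After a finite time only words with $k_0=0$ or $l=0$ remain. Replace those with $k_0=0$ by $\{k_1\}\cdots\{k_l\}$ and the others by $0$, and call the result $\Phi(w)$. Since $\{k+k'\}+\{k-k'\}=\{k\}\{k'\}$, it does not matter when we stop.

Next take indeterminates $\zeta$ and $\xi_\rho$ for $\rho\in\QQ_{\ge0}$, and consider the recurrence
\begin{equation}\label{eq:rec}
Y_{k+1}+Y_{k-1}=\xi_{v(k)}Y_k\qquad(k\ge1).
\end{equation}
Let $D_k$, $Z_k$ and $E_{k,\rho}$ be the solutions with $(Y_0,Y_1)=(0,1)$, $(\zeta,1)$ and $(2,\xi_\rho)$ respectively. Put
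\[
P_w=Z_{k_0}E_{k_1,\rho_1}\cdots E_{k_l,\rho_l}.
\]

\begin{thm}\label{t:rule}
\leavevmode
\begin{enumerate}[(i)]
\item The polynomials $P_w$ of the reduced words are linearly independent, and each product $D_aP_w$ is a combination of them with nonnegative integer coefficients. Thus $D_a$ acts on $\cW$.
\item Let $\kk$ be a discrete valuation ring of characteristic $0$ and residue characteristic $p$. Suppose that the valuations $t_i=v(c_i)$ satisfy $t_1\le\dots\le t_n<\infty$. Then
\[
\sum_r q^{2r+d-e}\sum_{0\ne s\in\SNF(U_r)}u^{v(s)}
=\Phi\bigl(D_{A_n}\flow_{t_n-t_{n-1}}\cdots D_{A_2}\flow_{t_2-t_1}D_{A_1}\flow_{t_1}\wo d\bigr).
\]
\end{enumerate}
\end{thm}

A variable with $c_i=0$ merely multiplies the left side by $[A_i]$. Hence the theorem determines $\SNF(U_r)$ over $\ZZ$ in all cases.

\begin{example}
Take $p=2$. Let $d=1$, all $A_i=2$, and $\ell=x_1+x_2+4x_3$. Dropping words with $k_0=0$ at time $0$, which only give unit entries, we have $D_2^2\wo1=\wo2(1,0)$. The map $\flow_2$ sends this to $u^5\wo3+u^3\wo1$. Multiplying by $D_2$ and applying $\Phi$ gives $u^3$, in agreement with $\SNF(U_1)=(1,1,8)$.

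The five-variable example in \cite{CGJL} is the standard case with all $A_i=4$. Modulo $\zeta$, the product $D_4^5=D_4(E_{4,1}+2)^2(E_{2,0}+2)^2$ involves nine words, and they contribute $u(\{4\}+4)[2]^4+4u^3+u^4$. So the $2$-primary parts of $\cT_6$ and $\cT_7$ are $(\ZZ/2)^{20}$ and $(\ZZ/2)^{26}\oplus(\ZZ/8)^4\oplus\ZZ/16$.
\end{example}

To prove Theorem~\ref{t:rule} we attach to each word a matrix of polynomials in a variable $T$, so that time evolution becomes the substitution $T\mapsto p^\tau T$. The main step is a decomposition of these matrices (Lemma~\ref{l:key}). Two classical ideas enter. The elements $\chi_j$ below lift the generators of the Green ring used by Almkvist and Fossum \cite{AF}. Splitting a tensor product by the eigenvalues of a Casimir operator is the idea behind translation functors \cite{Jantzen}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:rule}}
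%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In every word, $k_1\ge\dots\ge k_l$ and $v(k_0)\ge\dots\ge v(k_l)$. In particular the positions stay in order as they move. Moreover $w^\pm$ are words. Indeed $k_i\le p^{\rho_i}\le k_{i-1}$ and $v(k_{i-1}\pm k_i)\ge v(k_i)$. If $i\ge2$, then $v(k_{i-1})=\rho_i\le\rho_{i-1}<v(k_{i-2})$, which gives $k_{i-1}+k_i\le p^{\floor{\rho_{i-1}}+1}\le p^{v(k_{i-2})}$.

We write $w[k']$ for $w$ with its last speed changed to $k'$. If $l=0$, we put $\rho_l=\infty$.

\subsection*{Proof of Theorem~\ref{t:rule}, part (i)}
For $0\le a\le c$, let $K(a,c)$ be the value at $c$ of the solution of \eqref{eq:rec} with $Y_a=0$ and $Y_{a+1}=1$. For $a<c$ this is the \emph{continuant} of the variables $\xi_{v(t)}$, $a<t<c$, and it is unchanged if their order is reversed. Its \emph{length} is $c-a$. Its \emph{level} is the largest of these $v(t)$, or $-1$ if there are none. If the level is at most $i$ and $p^i$ divides $a$ or $c$, then $K(a,c)=D_{c-a}$, because the two sequences of valuations agree up to reversal.

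Euler's identity for continuants says that every solution $Y$ satisfies
\begin{equation}\label{eq:euler}
Y_kK(a,c)=Y_aK(k,c)+Y_cK(a,k)\qquad(a\le k\le c).
\end{equation}
Suppose that $K=K(t-\alpha,t+\gamma)$ has level $i=v(t)$, with $\alpha,\gamma\ge1$. Expansion at $t$ gives $K=\xi_iD_\alpha D_\gamma-K(1,\alpha)D_\gamma-D_\alpha K(1,\gamma)$. Since $E_{k,i}=\xi_iD_k-2K(1,k)$, we get
\begin{equation}\label{eq:add}
2K=E_{\alpha,i}D_\gamma+E_{\gamma,i}D_\alpha .
\end{equation}

Together these identities give $Y_{p(k+1)}+Y_{p(k-1)}=E_{p,v(k)+1}Y_{pk}$. Let $\sigma$ be the ring endomorphism $\xi_\rho\mapsto E_{p,\rho+1}$ of $\QQ[\xi]$, and put $\theta(f+\zeta g)=Z_p\sigma(f)+\zeta\sigma(g)$ for $f,g\in\QQ[\xi]$. Comparing initial values, we find
\[
D_{pk}=D_p\,\sigma(D_k),\qquad E_{pk,\rho+1}=\sigma(E_{k,\rho}),\qquad Z_{pk}=\theta(Z_k).
\]
So $\theta(P_wf)=P_{\theta w}\,\sigma(f)$, where $\theta w$ is obtained from $w$ by multiplying all speeds by $p$ and adding $1$ to all positions. For $N=p^j$ and $0\le r\le N$, identity \eqref{eq:euler} also gives
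\begin{equation}\label{eq:digit}
Y_{cN+r}D_N=Y_{(c+1)N}D_r+Y_{cN}D_{N-r},\qquad
D_{cN+r}=\sigma^j(D_{c+1})D_r+\sigma^j(D_c)D_{N-r}.
\end{equation}

\begin{lemma}\label{l:absorb}
Let $Y$ be a solution of \eqref{eq:rec}, let $I$ be a closed interval between consecutive multiples of $p^{j+1}$, let $k\in I$, and let $1\le s\le p^{j+1}$. Then $Y_kD_s$ is a sum of terms $Y_{k'}K$ with $k'\in I$, where $K$ is a continuant of length at most $s$ whose level is at most $j$ and less than $v(k')$.
\end{lemma}

\begin{proof}
We treat all products $Y_kK$ in which $K$ has length $s$ and level $i\le j$, and either $K=D_s$ or $i\le v(k)$. We use induction on $s$. If $i<v(k)$, there is nothing to do. Otherwise $k$ is interior to an interval $J\subseteq I$ between consecutive multiples of $p^{i+1}$.

If $v(k)=i$, then a translation by a multiple of $p^i$ lets us write $K=K(a,c)$ with $a<k<c$ and $[a,c]\subseteq J$. By \eqref{eq:euler}, $Y_kK=Y_aD_{c-k}+Y_cD_{k-a}$, and induction applies.

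If $v(k)<i$, then $K=D_s$ with $p^i<s\le p^{i+1}$. The open subintervals of $J$ that have length $s$ and an endpoint divisible by $p^i$ cover the interior of $J$. Choose one, $(a,c)$, that contains $k$; by symmetry assume $p^i\mid a$. Then $Y_kD_s=Y_aK(k,c)+Y_cD_{k-a}$, and induction applies to both terms.
\end{proof}

A \emph{tail} is a product $E_{k_1,\rho_1}\cdots E_{k_l,\rho_l}$ coming from a reduced word. Its degree is its total speed $k_1+\dots+k_l$. By a \emph{positive combination} we mean one with nonnegative rational coefficients.

\begin{lemma}\label{l:pos}
\leavevmode
\begin{enumerate}[(a)]
\item A continuant of length $s$ and level $i$ is a positive combination of tails of total speed less than $s$ whose positions are integers at most $i$.
\item For $w$ reduced, $D_aP_w$ is a positive combination of the $P_{w'}$ with $w'$ reduced. Each position of $w'$ is a position of $w$ or an integer $i$ with $p^i<a$.
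\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s>1$, apply \eqref{eq:add} and then Lemma~\ref{l:absorb} with $I=[0,p^{i+1}]$. This gives terms $E_{k',i}K'$ in which $K'$ is shorter, of level at most $i$ and less than $v(k')$. Now use induction on $s$. The bound on the total speed follows by comparing degrees.

(b) We use induction on $l$. The case $l=0$ follows from Lemma~\ref{l:absorb} and (a). Otherwise let $j=\floor{\rho_l}+1$ and $N=p^j$. All speeds but the last are divisible by $N$, so
\[
P_w=\theta^j(P_{w_1})\cdot F\cdot E_{k_l,\rho_l},
\]
where $w_1$ is a shorter reduced word and $F$ is a product of factors $E_{N,\rho}$ with $\rho_l\le\rho<j$. Write $a=cN+r$ with $1\le r\le N$ and apply \eqref{eq:digit}. We obtain two terms of the form $\theta^j(P_{w_1}D_{c'})\cdot F\cdot E_{k_l,\rho_l}D_{r'}$. Expand the first factor by induction, and expand the last by Lemma~\ref{l:absorb} with $I=[0,N]$ and by (a). The resulting concatenations are reduced words with positions as claimed.
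\end{proof}

It remains to prove independence and integrality. Let $k_0\ge1$ and $\kappa_i=k_0+\dots+k_i$. Since $v(\kappa_{i-1}+t)=v(t)$ for $0<t<k_i$, the part of top degree in $P_w|_{\zeta=0}$ is the monomial
\[
\prod_{0<t<\kappa_l}\xi_{v(t)}\cdot\prod_{i=1}^l\frac{\xi_{\rho_i}}{\xi_{v(\kappa_{i-1})}} .
\]
Its degree determines $\kappa_l$, and hence the second product. If $l\ge1$, then $\rho_l$ is the least index in that product, because $v(\kappa_{i-1})>\rho_i\ge\rho_l$. Then $\kappa_{l-1}$ is the largest multiple of $p^{\floor{\rho_l}+1}$ below $\kappa_l$. By induction, the monomial determines $w$.

Thus the polynomials with $k_0\ge1$ have distinct monic leading terms modulo $\zeta$. The polynomials with $k_0=0$ are $\zeta$ times the tails, and these too have distinct monic leading terms, as one sees by replacing $\zeta$ with $D_{p^m}$ for large $m$. Therefore the $P_w$ are independent, and the coefficients in Lemma~\ref{l:pos}(b) are integers. \qed

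\subsection*{Proof of Theorem~\ref{t:rule}, part (ii)}
We first choose convenient generators for the ring $\cA$ generated by the $D_a$. For $N=p^j$ put
\[
X_j=E_{N,j}=\sigma^j(\xi_0)=D_{N+1}-D_{N-1}.
\]

\begin{lemma}\label{l:X}
Let $Y$ be a solution of \eqref{eq:rec}. If $k$ is at distance at least $N$ from $pN\ZZ$, then
\begin{equation}\label{eq:far}
X_jY_k=Y_{k+N}+Y_{k-N}.
\end{equation}
If $k=k^*\pm s$ with $pN\mid k^*$ and $0<s<N$, then
\begin{equation}\label{eq:near}
X_jY_k=Y_{k^*}E_{N-s,j}+Y_{k^*\pm(N+s)}-Y_{k^*\pm(N-s)}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $N$-periodic recurrence with coefficient $\xi_{\min(v(t),j)}$ at $t\in\ZZ$. Each solution satisfies $\tilde Y_t+\tilde Y_{-t}=\tilde Y_0E_{t,j}$ for $0\le t\le N$, since the two sides have the same initial values. The monodromy has determinant $1$, so $\tilde Y_{t+N}+\tilde Y_{t-N}$ is its trace times $\tilde Y_t$. Taking $t=0$ shows that the trace is $X_j$. Apply both facts to the solution that equals $Y_{k^*\pm t}$ for $0\le t\le pN$, where $k^*$ is a multiple of $pN$ nearest to $k$.
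\end{proof}

Taking $Y=D$ and $0<k\le(p-1)N$ expresses each $D_a$ recursively as a polynomial in the $X_j$. In particular $\sigma(\cA)\subseteq\cA$.

We now turn to matrices. Let $\OO=\bigcup_g\ZZ_p[p^{1/g}]$, with fraction field $\KK$. After extending $\kk$ and scaling the variables by units, we may assume $c_i=p^{t_i}$. We may then compute over $\OO$.

Consider a matrix over $\KK[T]$ whose rows and columns carry integer \emph{weights}. It is \emph{homogeneous} if each nonzero entry, in a row of weight $\omega$ and a column of weight $\omega'$, is a scalar times $T^{(\omega'-\omega)/2}$. A \emph{presentation} is a square homogeneous matrix over $\OO[T]$. For $\lambda\ge0$, consider the subring
\[
\OO_\lambda=\{f\in\OO[T]:f'\in p^\lambda\OO[T]\}.
\]
Two presentations over $\OO_\lambda$ are \emph{$\lambda$-equivalent} if $h_0M=\tilde Mh_1$ for homogeneous matrices $h_0,h_1$ that are invertible over $\OO_\lambda$. Let $\cP_\lambda$ be the Grothendieck group of $\lambda$-equivalence classes under direct sum. It maps to $\cP_\mu$ for $\mu\le\lambda$. On $\cP_0$ we have the additive invariant
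\[
\Phi(M)=\sum_\omega q^\omega\sum_s u^{v(s)},
\]
where $s$ runs over the nonzero Smith entries of the block of weight $\omega$ in $M(0)$.

A \emph{lattice} is a graded free $\OO$-module of finite rank with an endomorphism $y$ of weight $2$. Let $\cG$ be the split Grothendieck ring of lattices, where $y$ acts on a tensor product as $y\otimes1+1\otimes y$. This commutative ring acts on each $\cP_\lambda$ by $M\otimes L=M(T+y)$, with weights added. Let $\delta_a=\OO[y]/(y^a)$, where $y^i$ has weight $2i+1-a$. For $N=p^j$ put $\chi_j=\delta_{N+1}-\delta_{N-1}$.

We also need the $\OO$-span $\delta^\rho_{N+1}$ of $1,y,\dots,y^{N-1},p^\rho y^N/N$, which need not be stable under $y$. On this module the entries of $f(T+y)$ have the form $f^{(i)}/i!$, or $Np^{-\rho}f^{(i)}/i!$ with $1\le i\le N$. If $f\in\OO_\rho$, then $p^\rho$ divides $f^{(i)}/(i-1)!$ for all $i\ge1$, so these entries lie in $\OO_{\min(\rho,j)}$. Hence $M\mapsto M\otimes\delta^\rho_{N+1}$ is a $\cG$-linear map $\cP_\rho\to\cP_{\min(\rho,j)}$.

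To a word $w$ we attach a presentation $M_w$. Let $M_{\wo k}=(T^k)$, with row weight $-k$ and column weight $k$. Let $M_{w(k,\rho)}=V_{k,\rho}M_w$, where
\[
V_{k,\rho}M=\begin{pmatrix}M&0\\p^{-\rho}T^{1-k}M'&M\end{pmatrix}
\]
and the weights in the two blocks are shifted by $-k$ and $+k$. A factor $2$ in a word means two copies of its presentation.

The operation $V_{k,\rho}$ is the substitution $T\mapsto T+p^{-\rho}T^{1-k}y$ with $y^2=0$, so it is multiplicative. It sends matrices over $\OO[T^N]$ to matrices over $\OO[T]$ whenever $k\le N$ and $\rho\le v(N)$. The weights of $M_w$ are the numbers $\pm k_0\pm\dots\pm k_l$, so all its exponents are divisible by $p^{v(k_l)}$. Thus $M_w$ is a presentation over $\OO_{v(k_l)}$, and $M_w(1)$ is unitriangular.

The following lemma is proved in Section~\ref{s:key}.

\begin{lemma}\label{l:key}
Let $w$ be a reduced word with last speed $k$, and let $N=p^j$.
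\begin{enumerate}[(a)]
\item If $w(k',v(k))$ is a word, then its presentation is $0$-equivalent to $M_{w[k+k']}\oplus M_{w[k-k']}$.
\item If $w(N,\rho)$ is a reduced word, then there is a $\min(\rho,j)$-equivalence
\[
M_w\otimes\delta^\rho_{N+1}\cong(M_w\otimes\delta_{N-1})\oplus M_{w(N,\rho)}.
\]
\item Let $v(k)\le j\le\rho_l$. According as $k$ is as in \eqref{eq:far} or \eqref{eq:near}, there is a $v(k)$-equivalence
\begin{align*}
M_w\otimes\delta_{N+1}&\cong(M_w\otimes\delta_{N-1})\oplus M_{w[k+N]}\oplus M_{w[k-N]},\\
(M_w\otimes\delta_{N+1})\oplus M_{w[k^*\pm(N-s)]}&\cong(M_w\otimes\delta_{N-1})\oplus M_{w[k^*](N-s,j)}\oplus M_{w[k^*\pm(N+s)]}.
\end{align*}
\end{enumerate}
\end{lemma}

The words in (c) are reduced, because the altered speed stays in the same closed interval between consecutive multiples of $pN$ as $k$. Parts (b) and (c) describe the action of $\chi_j$ when $j\le\rho_l$. The refined equivalences allow us to remove this restriction.

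\begin{prop}\label{p:mult}
If $w$ is reduced and $D_aP_w=\sum n_{w'}P_{w'}$, then $M_w\otimes\delta_a=\sum n_{w'}M_{w'}$ in $\cP_0$.
\end{prop}

\begin{proof}
\emph{Step 1.} For $0\le k\le p^{\floor\rho+1}$ we construct a $\cG$-linear map $\Theta_{k,\rho}\colon\cP_\rho\to\cP_{\min(\rho,v(k))}$. It will send $M_w$ to $M_{w(k,\rho)}$ for every reduced $w$ with $\rho\le\rho_l$ and $\rho<v(k_l)$.

Put $\Theta_{0,\rho}=2$. If $k$ is a power of $p$, use Lemma~\ref{l:key}(b). Otherwise $N<k<pN$ for some $N=p^j$ with $j\le\rho$, and $v(k-N)=v(k)\le j$. Lemma~\ref{l:key}(c), applied to $w(k-N,\rho)$, shows that we may define recursively
\[
\Theta_{k,\rho}=\begin{cases}
\chi_j\Theta_{k-N,\rho}-\Theta_{k-2N,\rho}&\text{if }k\ge2N,\\
\chi_j\Theta_{k-N,\rho}+\Theta_{2N-k,\rho}-2\Theta_{2N-k,j}&\text{if }k<2N.
\end{cases}
\]

\emph{Step 2.} We claim that $X_jP_w$ and $\chi_jM_w$ have the same expansion in reduced words, the latter in $\cP_\lambda$ with $\lambda=\min(j,\rho_l,v(k_l))$. We claim also that the words that occur have positions at least $\min(j,\rho_l)$ and speeds of valuation at least $\min(j,v(k_l))$.

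If $j\le\rho_l$, this follows from Lemma~\ref{l:key}(b) with $\rho=j$ when $v(k_l)>j$, and from Lemmas~\ref{l:X} and~\ref{l:key}(c) when $v(k_l)\le j$. Otherwise $w=w_0(k,\rho)$ with $\rho<j$. By induction on $l$, the expansion for $w_0$ holds in $\cP_\rho$, and $(k,\rho)$ can be appended to each of its words. Applying $\Theta_{k,\rho}$ proves the claim.

\emph{Step 3.} Take cokernels in Lemma~\ref{l:key}(c) for $w=\wo k$ with $0<k\le(p-1)N$, and raise all weights by $1$. The cokernel of $M_{\wo k}\otimes\delta_a$ is the lattice $\delta_k\otimes\delta_a$, and words with $k_0=0$ have zero cokernel. Hence $\delta_a$ is the same polynomial in the $\chi_j$ as $D_a$ is in the $X_j$. The proposition now follows from Step 2.
\end{proof}

Next we show that $M\mapsto M(p^\tau T)$ realizes $\flow_\tau$ when $u^s$ acts as multiplication by $p^s$. This substitution is well defined on $\cP_0$. By the chain rule, $M_w(p^\tau T)$ is $p^{k_0\tau}$ times the matrix obtained by adding $k_i\tau$ to each $\rho_i$. That is the first rule of evolution.

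For the second rule, apply Lemma~\ref{l:key}(a) to the part of $w$ ending with its $i$-th pair. The exponents in this equivalence are divisible by $p^{v(k_i)}$, because the weights are congruent modulo $2p^{v(k_i)}$. So the remaining operations $V$ turn it into a $0$-equivalence $M_w\cong M_{w^+}\oplus M_{w^-}$.

The substitution does not change $M(0)$. Also $M_w$ is an identity matrix if $k_0=0$, while $M_{\wo k}(0)=0$ for $k>0$. Therefore
\begin{equation}\label{eq:phi}
\Phi(M_w)=\Phi(w)\quad\text{for every word }w.
\end{equation}

Finally, start with $(T^d)$. Substitute $p^{t_1}T$, tensor with $\delta_{A_1}$, substitute $p^{t_2-t_1}T$, tensor with $\delta_{A_2}$, and so on. The result is the matrix of $(p^{t_n}T+\ell)^d$ on $R$. At $T=0$, its block of weight $2r+d-e$ is $U_r$. Proposition~\ref{p:mult} and \eqref{eq:phi} now give the formula. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
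\section{Proof of Lemma~\ref{l:key}}\label{s:key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we replace $\OO$ by one compact ring $\ZZ_p[p^{1/g}]$ that contains $p^\rho$ for all the positions involved.

We may assume that $k_0$ is as large as we like. Indeed, replacing $k_0$ by $k_0+p^m$, with $m$ large, preserves the hypotheses. It shifts all row weights by $-p^m$ and all column weights by $p^m$. So the possible pairs $(h_0(1),h_1(1))$ form a compact set that does not depend on $m$. By homogeneity, an equivalence can be checked at $T=1$, where the presentations are polynomial in $k_0$. A limit point of equivalences as $m\to\infty$ is therefore an equivalence for $k_0$ itself.

\subsection*{Casimir matrices}
Call a presentation $M$ \emph{regular} if $M(1)\in\GL(\OO)$ and $M=g_0\Delta g_1$, where $\Delta=\bigoplus_iM_{\wo{c_i}}$ with integers $c_i>0$, and $g_0,g_1$ are homogeneous and invertible over $\KK[T]$. We then call
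\[
C=g_0(1)\diag(c_i^2/4)\,g_0(1)^{-1}
\]
a \emph{Casimir matrix} of $M$. Let $H$ be the diagonal matrix whose entries are half the row weights of $M$.

\begin{lemma}\label{l:cas}
Let $M,\tilde M$ be regular presentations over $\OO_\lambda$. If some $h\in\GL(\OO)$ satisfies $hC=\tilde Ch$ and $hH\equiv\tilde Hh\pmod{p^\lambda}$, then $M$ and $\tilde M$ are $\lambda$-equivalent.
\end{lemma}

\begin{proof}
The constant matrix $s=\tilde g_0(1)^{-1}hg_0(1)$ only connects indices with equal $c_i$. So it is homogeneous, and $s\Delta=\tilde\Delta s$. Put $h_0=\tilde g_0sg_0^{-1}$ and $h_1=\tilde g_1^{-1}sg_1$. These matrices are homogeneous and invertible over $\KK[T]$, and $h_0M=\tilde Mh_1$.

Their values at $T=1$ are $h$ and $\tilde M(1)^{-1}hM(1)$, so they are invertible over $\OO[T]$. Also $h_0'(1)=hH-\tilde Hh\equiv0$, and differentiating $h_0M=\tilde Mh_1$ gives $h_1'(1)\equiv0$. Hence $h_0$, $h_1$ and their inverses have entries in $\OO_\lambda$.
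\end{proof}

We need the effect on Casimir matrices of two kinds of operation $F$. If $F$ is tensoring with $\delta_a$ or $\delta_a^\rho$, put $\eta=y$ and define $B(c)=B_a(c)$ on $\KK[y]/(y^a)$ by
\[
B_a(c)\,y^i=\tfrac14(c+a-1-2i)^2y^i-i(a-i)y^{i-1}.
\]
If $F=V_{k,\rho}$, put $\eta=p^{-\rho}y$ on $\KK[y]/(y^2)$ and
\[
B(c)=B_{k,\rho}(c)=\begin{pmatrix}(c+k)^2/4&-kp^\rho\\0&(c-k)^2/4\end{pmatrix}.
\]
In both cases $(FM)(1)=M(1+\eta)$, and
\begin{equation}\label{eq:even}
\hat B(c):=(1+\eta)^{-c/2}B(c)(1+\eta)^{c/2}\quad\text{is an even polynomial in }c.
\end{equation}
For $B_{k,\rho}$ this is a $2\times2$ computation. For $B_a$, let $\partial=d/dy$ and $\vartheta=y\partial$, so that $B_a(c)=(\vartheta-\frac{a-1+c}2)^2+(\vartheta-a+1)\partial$. With $g=c/(2+2y)$ we get
\[
\hat B(c)=\bigl(\vartheta-\tfrac{a-1}2-g\bigr)^2+(\vartheta-a+1+yg)(\partial+g),
\]
and the terms linear in $g$ cancel.

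\begin{lemma}\label{l:transfer}
Let $M$ be regular, with all $c_i$ large and with Casimir matrix $b^2/4$ for some matrix $b$. Assume that $FM$ has entries in $\OO[T]$. If $F=V_{k,\rho}$, assume also that the weights of $M$ are congruent modulo $2N$ for some $N\ge k$. Then $FM$ is regular, with Casimir matrix
\[
\Gamma B(b)\Gamma^{-1},\qquad\Gamma=(1+\eta)^{-H}(1+\eta)^{-b/2}.
\]
Here $(1+\eta)^\beta=\sum_i\binom\beta i\otimes\eta^i$ for a matrix $\beta$.
\end{lemma}

\begin{proof}
First let $M=M_{\wo c}$. The matrix $B(c)$ is upper triangular with distinct diagonal entries $(c-\omega)^2/4$, where $\omega$ runs through the weight shifts of $F$ in increasing order. Choose upper unitriangular $\gamma_0,\gamma_1$ such that $\gamma_0^{-1}B(c)\gamma_0$ and $\gamma_1B(-c)\gamma_1^{-1}$ are diagonal. By \eqref{eq:even} we have $B(c)(1+\eta)^c=(1+\eta)^cB(-c)$, so $\gamma_0^{-1}(1+\eta)^c\gamma_1^{-1}$ is antidiagonal. Restoring the powers of $T$ decomposes $FM$ over $\KK[T]$ as $\bigoplus_\omega M_{\wo{c-\omega}}$, with Casimir matrix $B(c)$.

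In general $FM=F(g_0)F(\Delta)F(g_1)$, and the condition on the weights makes $F(g_0)$ and $F(g_1)$ invertible over $\KK[T]$. Put $c=\diag(c_i)$. By homogeneity,
\[
g_0(1+\eta)=(1+\eta)^{-H}g_0(1)(1+\eta)^{-c/2}.
\]
So the Casimir matrix is the conjugate of $g_0(1)\hat B(c)g_0(1)^{-1}$ by $(1+\eta)^{-H}$. Since $\hat B$ is even, $g_0(1)\hat B(c)g_0(1)^{-1}=\hat B(b)$.
\end{proof}

For each word define a triangular matrix $b_w$ by
\[
b_{\wo k}=(k),\qquad b_{w(k,\rho)}=\begin{pmatrix}k+b_w&-2p^\rho\\0&k-b_w\end{pmatrix},
\]
and let $\kappa=k_0+\dots+k_l$. By induction on $l$,
\begin{equation}\label{eq:cong}
H+\kappa/2\equiv0\pmod{p^{v(k_l)}},\qquad(b_w-\kappa)/2\equiv0\pmod{p^{\rho_l}}.
\end{equation}
Write $\Gamma=(1+\eta)^{-(H+\kappa/2)}(1+\eta)^{-(b-\kappa)/2}$. When a pair $(k,\rho)$ is appended to a word, \eqref{eq:cong} shows that $\Gamma\in\GL(\OO)$. Since $b_{w(k,\rho)}^2/4=B_{k,\rho}(b_w)$, induction shows that $M_w$ is regular, with a Casimir matrix conjugate to $b_w^2/4$ under $\GL(\OO)$.

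Note that $b_{w[k']}=b_w+k'-k_l$. This is consistent with our convention when $k'=0$ and $w=w_0(k_l,\rho_l)$. Indeed, the matrix $b_w-k_l$ then has square $b_{w_0}^2\oplus b_{w_0}^2$, and it satisfies the second congruence in \eqref{eq:cong} with $\kappa-k_l$ in place of $\kappa$.

From now on, $w$ is as in Lemma~\ref{l:key} and $b=b_w$. The eigenvalues of $b-k$ are zero or have valuation greater than $\rho_l$, since $w$ is reduced.

\subsection*{Proof of Lemma~\ref{l:key}, part (a)}
Let $\rho=v(k)\le\rho_l$. The matrix $b/p^\rho$ is integral with unit eigenvalues, so it lies in $\GL(\OO)$. The block unitriangular matrix with upper right block $p^\rho b^{-1}$ conjugates $B_{k',\rho}(b)$ to $\frac14(b+k')^2\oplus\frac14(b-k')^2$. Now apply Lemma~\ref{l:cas} with $\lambda=0$. \qed

\subsection*{Proof of Lemma~\ref{l:key}, parts (b) and (c)}
In (b), let $\lambda=\min(\rho,j)$. In (c), let $\lambda=v(k)$ and $\rho=j$. In both cases $\rho\ge j-1$.

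\medskip\noindent\emph{Step 1: Reduction to a bidiagonal matrix.}
Suppose that a matrix $\beta$ is divisible by $p^\rho$. Then so is
\[
i\binom\beta i=\beta\prod_{0<t<i}(\beta/t-1)\qquad(1\le i\le N).
\]
Hence $(1+y)^{\pm\beta}$ is integral on $\delta_{N-1}$ and on $\delta^\rho_{N+1}$, and it commutes with $\vartheta$ modulo $p^\lambda$. In case (c), the same holds when $\beta$ is a diagonal integer matrix divisible by $p^\lambda$, because $i\binom\beta i=\beta\binom{\beta-1}{i-1}$. By \eqref{eq:cong}, both properties therefore hold for $\Gamma$.

Modulo $p^\lambda$, the matrix $H+(\kappa+N)/2$ is $\vartheta$ for $M_w\otimes\delta^\rho_{N+1}$ and $\vartheta+1$ for $M_w\otimes\delta_{N-1}$. It is $0$ for all the other summands in (b) and (c). By Lemma~\ref{l:cas}, it suffices to find the corresponding decompositions of $B_{N+1}(b)$ and $B_{N-1}(b)$, compatibly with these operators modulo $p^\lambda$.

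Define a matrix $z$ by
\[
b=p^\rho z\ \text{ in (b)},\qquad b=k+Nz\ \text{ in case \eqref{eq:far}},\qquad b=Nz\pm s\ \text{ in case \eqref{eq:near}}.
\]
In the last case $Nz=b_{w[k^*]}$. The matrix $z$ is integral and its eigenvalues have positive valuation, so it can be substituted into power series. We may thus regard $z$ as a variable and work over the local ring $S=\OO[[z]]$. We write $\sim$ for equality up to a unit of $S$.

In case \eqref{eq:near} it is enough to treat the lower sign. Indeed, by \eqref{eq:even}, conjugation by $(1+y)^b$ exchanges $B_{N\pm1}(b)$ with $B_{N\pm1}(-b)$. This matrix is integral and commutes with $\vartheta$ modulo $p^\lambda$. Likewise $1+zy$ exchanges $B_{N-s,j}(Nz)$ with $B_{N-s,j}(-Nz)$.

Let $L=S\otimes\delta^\rho_{N+1}$, with the operator $B=B_{N+1}(b)$. Let $Q$ be its subquotient with basis $y,\dots,y^{N-1}$. Then $Q$ and $B_{N-1}(b)$ have the same diagonal entries. Their other nonzero entries are $-i(N+1-i)$ and $-(i-1)(N-i)$ for $2\le i\le N-1$, which have equal valuations. So a diagonal change of basis identifies $Q$ with $B_{N-1}(b)$, and $\vartheta$ with $\vartheta+1$.

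\medskip\noindent\emph{Step 2: Spectral projections.}
The eigenvalues of $B$ are $\mu_m=(b+N-2m)^2/4$ for $0\le m\le N$. In the basis $y^i$, the projection $\pi_m$ onto the $\mu_m$-eigenspace has entries
\begin{equation}\label{eq:proj}
\pi_m(i,i')=\pm\prod_{i<t\le i'}t(N+1-t)\Big/\prod_{i\le t\le i',\ t\ne m}(t-m)(b+N-m-t)
\end{equation}
for $i\le m\le i'$, and $0$ otherwise. In particular
\begin{equation}\label{eq:ends}
\pi_0(0,i)=\pm\binom{b+N-1-i}{N-i}\Big/\binom{b+N-1}N,\qquad
\pi_N(i,N)=\pm\binom bi\Big/\binom bN .
\end{equation}
Call an operator $\pi$ \emph{clean} if it preserves $L$ and $\vartheta\pi\equiv\pi\vartheta\equiv0\pmod{p^\lambda}$. A clean projection splits $L$ compatibly with $\vartheta$ modulo $p^\lambda$, and $\vartheta\equiv0$ on its image.

In (c), all the binomial coefficients in \eqref{eq:ends} lie in $S$, by Vandermonde's identity. Also $p^\lambda$ divides $b$ and $N$, and
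\[
i\binom bi=b\binom{b-1}{i-1},\qquad (N-i)\binom{b+N-1-i}{N-i}=b\binom{b+N-1-i}{N-i-1}.
\]
Hence $\binom{b+N-1}N\pi_0$ and $\binom bN\pi_N$ are clean.

In case \eqref{eq:far}, Lucas's theorem shows that both of these scalars are units. So $L\cong\im\pi_0\oplus\im\pi_N\oplus Q$, which proves the lemma in this case.

In case \eqref{eq:near}, put $m=N-s$. The constant term of $\binom bN$ is $\pm\binom{N+s-1}N$, a unit, so $\pi_N$ is clean. Since $Nz+t\sim t$ for $0<|t|\le N$, we have $\binom{b+N-1}N\sim z/\binom{N-1}s\sim z$. Next, $b+N-m-t=Nz-t$, and $N+1-t\sim t-1$ for $2\le t\le N$. So \eqref{eq:proj} gives
\[
\pi_m(i,i')\sim\binom mi\binom{i'-1}{m-1}\quad(i\ge1),\qquad
\pi_m(0,i')\sim\frac1z\binom{i'-1}{m-1}.
\]
The integers $i\binom mi$ and $i'\binom{i'-1}{m-1}$ are divisible by $m$, hence by $p^\lambda$. Therefore
\begin{equation}\label{eq:clean}
z\pi_0\text{ and }z\pi_m\text{ are clean},\qquad\pi_0(L)=z^{-1}S\cdot1.
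\end{equation}

In (b), put $m=N$. Now $b+t\sim t$ for $0<|t|<N$. In the basis of $\delta^\rho_{N+1}$, formula \eqref{eq:ends} gives
\[
\pi_0(0,i)\sim N/i,\qquad\pi_N(i,N)\sim p^\rho/i\qquad(0<i<N),
\]
and $\pi_0(0,N)\sim\pi_N(0,N)\sim1/z$. So \eqref{eq:clean} holds here too.

\medskip\noindent\emph{Step 3: The summand of rank two.}
In both remaining cases, $\mu_0=(p^\rho z+m)^2/4$ and $\mu_m=(p^\rho z-m)^2/4$. At $z=0$ these differ from all the other eigenvalues, since $\mu_0-\mu_t=t(m-t)$ there. Hence $\pi_0+\pi_m$ has no pole at $z=0$, and by \eqref{eq:clean} it is clean.

Its image $P$ is a free summand of $L$ with a basis $1,f$. As $\pi_0(P)=z^{-1}S\cdot1$, we can scale $f$ by a unit so that $\pi_0f=-z^{-1}\cdot1$. Then
\[
Bf=\mu_mf+(\mu_0-\mu_m)\pi_0f=\mu_mf-mp^\rho\cdot1 .
\]
Thus $B$ acts on $P$ as $B_{m,\rho}(p^\rho z)$.

In (b), we obtain $L\cong P\oplus Q$, as required. In case \eqref{eq:near}, let $Q'$ be the kernel of $\pi_0+\pi_m+\pi_N$ in $L$. Then $L=P\oplus\im\pi_N\oplus Q'$ and $Q\cong(P/S\cdot1)\oplus Q'$. Hence
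\[
L\oplus(P/S\cdot1)\cong Q\oplus P\oplus\im\pi_N .
\]
The two summands of rank one have eigenvalues $\frac14(Nz-(N-s))^2$ and $\frac14(Nz-(N+s))^2$, so this is the required decomposition. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:nest}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now identify a reduced word $w$ with the polynomial $P_w$.

\subsection*{Proof of Theorem~\ref{t:nest}, part (i)}
Let $\cU$ be the set of positive combinations of the products $u^s[k]$ with $k\ge1$. It is closed under multiplication, by the Clebsch--Gordan rule. In an element of $\cU$, the coefficient of $u^sq^{-\omega-2}$ is at most that of $u^sq^{-\omega}$ for $\omega\ge0$. So it suffices to show that the generating function in Theorem~\ref{t:rule}(ii) lies in $\cU$, apart from its $u^0$ term. Variables with $c_i=0$ can be ignored.

For a word $w=w_0(k_l,\rho_l)$ with $l\ge1$, put
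\[
\Psi(w)=\Phi(w)-\{k_l\}\Phi(w_0).
\]

\begin{lemma}\label{l:psi}
The polynomial $\Psi(w)$ does not involve $q$ and has nonnegative coefficients. It is zero unless $k_l=p^{v(k_{l-1})}$.
\end{lemma}

\begin{proof}
If $k_l<p^{v(k_{l-1})}$, then the lower left block of $M_w$ vanishes at $T=0$. So $\Psi(w)=0$ by \eqref{eq:phi}.

For the first statement we use induction on $l$. We may assume $k_0>0$. Letting time pass multiplies $w$ and $w_0$ by the same power of $u$, so we may also assume that $w$ is not reduced. Let $i$ be the index that defines $w^\pm$. If $l=1$, then $\Psi(w)=\Phi(w)$ is $0$ or $1$. If $i<l$, then $w_0$ splits in the same way as $w$, so $\Psi(w)=\Psi(w^+)+\Psi(w^-)$.

If $i=l\ge2$, then $v(k_{l-1})=\rho_l\le\rho_{l-1}<v(k_{l-2})$, so $\Psi(w_0)=0$. The identity $\{k\}\{k'\}=\{k+k'\}+\{k-k'\}$ again gives $\Psi(w)=\Psi(w^+)+\Psi(w^-)$, with the last term omitted if $k_{l-1}=k_l$.
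\end{proof}

We first dispose of the variables with $p\mid c_i$. Put $\psi(f)=\Phi(\xi_0f)-[2]\Phi(f)$, and let $w$ be a reduced word with last speed $k$. If $p\mid k$, then $\psi(w)=\Psi(w(1,0))$. Otherwise $\xi_0w=w[k+1]+w[k-1]$. In that case $\psi(w)$ is $0$ or $1$ when $l=0$, and it is the sum of $\Psi(w[k'])$ over the nonzero $k'=k\pm1$ when $l\ge1$. So $\psi(w)\in\cU$ in all cases.

For $a\le p$, the recurrence \eqref{eq:rec} gives
\[
\Phi(D_af)=[a]\Phi(f)+\sum_{t=1}^{a-1}[a-t]\,\psi(D_tf).
\]
The sum lies in $\cU$ whenever $f$ is a positive combination of terms $u^sw$. Since $\Phi\flow_\tau=\Phi$, each variable with $p\mid c_i$ and $A_i\le p$ preserves the property that we want.

We may therefore assume that all $t_i=0$. Words with $k_0=0$ then contribute only to the $u^0$ term, so we set $\zeta=0$. For the rest of this proof, all words are reduced, have $k_0\ge1$, and have integer positions. By Lemma~\ref{l:pos}, their span is an $\cA$-module containing $\cA$. Writing $w_{\le i}$ for the part of $w$ that ends with its $i$-th pair, we have
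\[
\Phi=\sum_{j\ge0}\Phi_j,\qquad\Phi_j(w)=\sum_{i:\,\rho_i=j}\Psi(w_{\le i})\{k_{i+1}\}\cdots\{k_l\}.
\]

Fix $j$ and put $N=p^{j+1}$. By Lemma~\ref{l:psi}, only pairs $(N,j)$ contribute to $\Phi_j$. We shall show that $\Phi_j$ maps every product of polynomials $D_a$ into $\cU$. Let $\ch$ be the ring homomorphism with $\xi_\rho\mapsto[2]$. It sends $E_{k,\rho}$ to $\{k\}$ and a continuant of length $s$ to $[s]$.

\begin{lemma}\label{l:pull}
Let $0\le i\le j$. Let $w$ have positions at least $i$ and speeds divisible by $p^i$, and let $K$ be a continuant of level less than $i$. Then $\Phi_j(wKf)=\ch(K)\Phi_j(wf)$ for all $f\in\cA$.
\end{lemma}

\begin{proof}
By \eqref{eq:digit} we may take $f=\sigma^i(f_1)f_0$, where $f_1\in\cA$ and $f_0$ is a product of factors $D_r$ with $r\le p^i$. Since $w$ is $\theta^i$ of a word, $w\sigma^i(f_1)$ is a combination of words that satisfy the same hypothesis as $w$. By Lemma~\ref{l:pos}, both $f_0$ and $Kf_0$ are combinations of tails with positions less than $i$. Appending such a tail to such a word gives a word, and it multiplies $\Phi_j$ by the image of the tail under $\ch$.
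\end{proof}

Define $W_k=D_k$ for $0\le k\le N$, and $W_{cN+r}=D_NE_{N,j}^{c-1}E_{r,j}$ for $c\ge1$ and $1\le r\le N$. Let $cN\le k<(c+1)N$ and $1\le s\le N$. Lemma~\ref{l:absorb} gives an expansion
\begin{equation}\label{eq:W}
W_kD_s=\sum\nu\,W_{k'}K,\qquad \nu\in\QQ_{>0},\quad cN\le k'\le(c+1)N,
\end{equation}
in which each $K$ has length at most $s$, and level at most $j$ and less than $v(k')$.

\begin{lemma}\label{l:quot}
Let $h$ be a product of factors $D_s$ with $s\le N$. There are $m_k\in\cU$, almost all zero, such that $\Phi_j(hf)=\sum_km_k\Phi_j(W_kf)$ for all $f\in\cA$.
\end{lemma}

\begin{proof}
If some $K$ in \eqref{eq:W} has level $j$, then $N\mid k'$. For $k'>0$, identity \eqref{eq:add} gives $2W_{k'}K=W_{k'+\alpha}D_\gamma+W_{k'+\gamma}D_\alpha$ with $\alpha,\gamma<s$. By induction on $s$, the product $W_kD_s$ is thus a positive combination of terms $W_{k'}K$ in which $K$ has level less than $\min(j,v(k'))$. Lemma~\ref{l:pull} lets us replace each such $K$ by $\ch(K)\in\cU$. The lemma follows by induction on the number of factors of $h$, starting from $1=W_1$.
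\end{proof}

\begin{lemma}\label{l:step}
Let $G=\sigma^{j+1}(g)$, where $g$ is a product of polynomials $D_a$. Then $\Phi_j(GD_k)=0$ for $k\le N$, and
\[
\Phi_j(GW_kD_s)-[s]\,\Phi_j(GW_k)\in\cU\qquad(k\ge0,\ 1\le s\le N).
\]
\end{lemma}

\begin{proof}
Let $w$ be a word with last speed $t$, and let $1\le k\le N$. By \eqref{eq:digit},
\[
\sigma^{j+1}(w)D_k+\sigma^{j+1}(w[t-1])D_{N-k}=(\theta^{j+1}w)[(t-1)N+k].
\]
The word on the right has all its positions greater than $j$, so $\Phi_j$ vanishes on it. Induction on the total speed of $w$ gives $\Phi_j(\sigma^{j+1}(w)D_k)=0$, and the first claim follows.

For the second claim we use \eqref{eq:W}. The product $GD_N=\theta^{j+1}(g)$ is a positive combination of words whose positions exceed $j$ and whose speeds are divisible by $N$. The tails that occur in a continuant $K$ of \eqref{eq:W} have total speed less than $N$, so they contain no pair $(N,j)$.

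Suppose that $c=0$. The terms with $k'=N$ contain no pair $(N,j)$ and contribute nothing. The terms with $k'<N$ contribute nothing by Lemma~\ref{l:pull} and the first claim. So the difference is zero.

Suppose that $c\ge1$. Every word in $GW_k$ or $GW_kD_s$ begins with a word of $GW_{cN}$. As $\ch$ is multiplicative, the pairs in this initial part contribute equally to the two terms of the difference. The only other pair $(N,j)$ arises when $k'=(c+1)N$. So the difference equals
\[
\Psi(GW_{(c+1)N})\sum_{k'=(c+1)N}\nu\ch(K),
\]
where $\Psi$ is extended linearly. This lies in $\cU$ by Lemma~\ref{l:psi}.
\end{proof}

By \eqref{eq:digit}, the product $D_dD_{A_1}\cdots D_{A_n}$ is a sum of terms $Gh$, with $G$ as in Lemma~\ref{l:step} and $h$ as in Lemma~\ref{l:quot}. Since $G\in\cA$, these two lemmas give, for $s\le N$,
\[
\Phi_j(GhD_s)-[s]\Phi_j(Gh)=\sum_km_k\bigl(\Phi_j(GW_kD_s)-[s]\Phi_j(GW_k)\bigr)\in\cU .
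\]
As $\Phi_j(G)=0$, induction on the number of factors of $h$ shows that $\Phi_j(Gh)\in\cU$. Summing over the terms $Gh$ and over $j$ completes the proof. \qed

\subsection*{Proof of Theorem~\ref{t:nest}, part (ii)}
Here $e=36$. We count the Smith entries divisible by $13$ and those divisible by $5$.

Let $p=13$, and set $\zeta=0$. Then $D_{10}^4$ is an even polynomial in $\xi_0$ of degree $36$. So it is a combination of the words $\wo k$, $\wo{13}(k,0)$ and $\wo{13}(13,0)(k,0)$ of even degree. Only the last kind, with $k$ odd and $k\le11$, contributes to $\Phi$, and each such word contributes $u\{k\}$.

The image of this word under $\ch$ is $[26+k]+[26-k]$. Its coefficient is therefore the multiplicity of $[26+k]$ in $[10]^4$, which is $\binom{t+2}2$ with $t=(11-k)/2$. Taking $k=3$ and $k=1$, we find that $U_{16}$ has $15$ entries divisible by $13$ and that $U_{17}$ has $21$.

Now let $p=5$. The ring $\mathbb{F}_5[x,y,z]/(x^2,y^2,z^2,(x+y+z)^2)$ has Hilbert series $1+3t+2t^2$. Since the Frobenius map of a polynomial ring is flat, $R/(5,\ell)$ has Hilbert series
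\[
(1+3t^5+2t^{10})(1+t+t^2+t^3+t^4)^3 .
\]
By transposition, the nullity of $U_r$ modulo $5$ is the coefficient of $t^{36-r}$. So $U_{16}$ has $12$ entries divisible by $5$, and $U_{17}$ has $20$.

Each Smith entry divides the next. Hence $U_{16}$ has exactly three entries that are divisible by $13$ and not by $5$, whereas $U_{17}$ has only one. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{question}
Does Theorem~\ref{t:nest}(i) hold for every linear form at every prime? Theorem~\ref{t:rule} computes the groups in all cases, but we have not proved that they are nested when $p$ divides the coefficient of a variable with $A_i>p$.
\end{question}

\begin{question}
Our proof of Theorem~\ref{t:nest}(i) compares multiplicities. Is there an explicit split injection $\cT_r\to\cT_{r+1}$?
\end{question}

\begin{question}
Is there a version of Theorem~\ref{t:rule} for the invariant and anti-invariant submodules of $R$ that count symmetry classes of plane partitions in \cite{CGJL}?
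\end{question}

\end{document}
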